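\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}_\infty}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KMS}{\mathrm{KMS}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Meas}{\mathrm{Meas}}
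\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title[KMS functionals over function fields]
{KMS functionals over function fields in every rank and at every temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Since the work of Bost and Connes \cite{BC}, the first problem posed by a
quantum statistical mechanical system of arithmetic origin has been to find
all of its equilibrium states. For the $C^*$-algebras attached to a function
field this was done by Jacob \cite{Jac} and by Neshveyev and Rustad
\cite{NR}. Consani and Marcolli \cite{CM} proposed a theory of a different
kind, in which observables and states take values in the field $\bC$ of
characteristic $p$ and the inverse temperature is an element $x\in\bC^*$.
Their main theorem (\cite{CM}, Theorem 4.10) uses a Gibbs series to attach a
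KMS$_x$ functional to each point of the moduli space of rank one Drinfeld
modules, provided that $|x|>q$. It does not say whether these account for all
KMS functionals, nor what happens for $|x|\le q$, and higher rank is left as
an open problem (\cite{CM}, \S3.1 and \S6). Non-archimedean KMS functionals
have since been constructed for the $p$-adic Bost--Connes systems of $\Q$
\cite{CC} and of totally real fields \cite{Yal}. These are again existence
results in rank one. The methods of classification used over $\C$ rest on
positivity and on Haar measure, and neither is available in characteristic
$p$.

\smallskip

In this paper we determine all KMS functionals, in every rank $n$ and at
every point $s=(x,y)$ of Goss's plane $S_\infty=\bC^*\times\Z_p$. (The setting
of \cite{CM} is $n=1$, $y=0$.) By Theorem \ref{main}, there are no nonzero
ones for $|x|<1$, while for $|x|\ge1$ there is an isometric isomorphism
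\[
\KMS_s\ \simeq\ \Meas(\cM)\oplus\ell^\infty(\CM_s).
\]
Here $\Meas(\cM)$ is the space of bounded measures on the classical moduli
space. The set $\CM_s$ is an explicit set of endomorphisms, up to isogeny, of
Drinfeld modules with complex multiplication, and it is empty for all but
finitely many $s$. For $|x|>1$ the KMS functionals are exactly the integrals
of Gibbs series. On the critical circle $|x|=1$ these series still converge,
but already in rank one their integrals no longer exhaust the first summand.
To obtain all of it one must divide the Gibbs series by their greatest common
divisor, which is an operator. We call it the partition operator.

\medskip

We now describe the contents. In Section 2 we define the system of rank $n$.
In Section 3 we decompose a KMS functional into measures on fixed point sets,
on the model of Neshveyev's theorem for groupoid $C^*$-algebras \cite{Ne}.
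This settles the range $|x|<1$ and isolates the contribution of complex
multiplication.

\smallskip

Section 4 is local and contains the main new ingredient. We prove in Theorem
\ref{acyclic} that the Schwartz space of $n\times n$ matrices, with
coefficients in the residue characteristic, has no higher homology over
$\GL_n$. This depends on the coefficients: the complex Schwartz space has
nonzero higher Ext groups for every $n\ge2$ \cite{CLLTZ}. The proof combines
traces over compact unipotent groups, as used in the theory of ordinary parts
(\cite{Em}, \cite{Hau}), with the depth argument of Peskine and Szpiro
\cite{PS}.

\smallskip

In Section 5 we deduce that a mod $p$ analog, for $\GL_n$, of the summation
map of Connes \cite{Co} is injective on coinvariants (Theorem \ref{inject}).
The coinvariants are therefore a free module. In rank one this is a variant of
the freeness of the universal ordinary distribution (\cite{Ku}, \cite{And},
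\cite{Ou}). We then define the partition operator in the way that Godement
and Jacquet \cite{GJ} define local $L$-factors. In Section 6 we prove the
classification. We also give a closed formula for the partition operator in
rank one, and we show that its determinants at finite level are the Goss zeta
functions of the ray class fields.

\subsection{Notation}

\begin{itemize}
\item $\K$ is a global function field with constant field $\F_q$ of
characteristic $p$, and $\infty$ is a place of degree $d_\infty$. $\bA$ is the
ring of functions regular outside $\infty$, and $\bC$ is a completed algebraic
closure of $\K_\infty$.

\item $\A_f$ is the ring of finite adeles and $R=\prod_{v\ne\infty}\bA_v$.
Finite ideles, and in particular elements of $\K^*$, are regarded as
fractional ideals when needed. The degree of ideals satisfies
$\#(\bA/J)=q^{\deg J}$, and $|a|=q^{\deg a}$ for $a\in\K^*$.

\item For $s=(x,y)\in S_\infty$ and a fractional ideal $J$, we have
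$J^s=x^{\deg J}\langle J\rangle^y$ (\cite{Goss}, \S8.2). The homomorphism
$\langle\cdot\rangle$ takes values in the $1$-units of a finite extension of
$\K_\infty$, and on $\K^*$ it agrees with the projection of $\K_\infty^*$ to
its $1$-units. We fix $\eta<1$ with $|\langle J\rangle^y-1|\le\eta$ for all
$J,y$.

\item $\chi_y(J)=\langle J\rangle^{-y}\,T^{\deg J}$, where $T$ is a variable.
Its value at $T=1/x$ is $J^{-s}$. The Goss zeta function is
$\zeta_\bA(s)=\sum_{J\subset\bA}J^{-s}$, summed by degree.

\item For a locally compact totally disconnected space $Z$, we write $C_c(Z)$
for the continuous compactly supported $\bC$-valued functions, $C_0(Z)$ for
the completion in the sup norm, and $\Meas(Z)$ for the continuous dual of
$C_0(Z)$. A \emph{measure} is a linear form on $C_c(Z)$ that is bounded on
each compact open set. Measures form a sheaf, and the norm of a measure is the
supremum of its norms on the members of any open cover.

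\item $\cS(Z)\subset C_c(Z)$ consists of the $\F_p$-valued functions. Any
$\F_p$-linear map $\cS(Z)\to\cS(Z')$ extends to a map $C_0(Z)\to C_0(Z')$ of
norm at most $1$. An injective map has a left inverse, so it extends to an
isometry.

\item For a Banach space $B$, the space $B\langle T\rangle$ consists of the
power series whose coefficients tend to $0$, with the sup norm.
\end{itemize}

\section{The system of rank $n$}

\subsection{$\K$-rational lattices}

Drinfeld's domain $\Omega^n$ is the set of injective $\K_\infty$-linear maps
$z:\K_\infty^n\to\bC$ modulo $\bC^*$, with the action $gz=z\circ g^{-1}$ of
$\GL_n(\K_\infty)$. For $n\ge2$ it carries no nonzero continuous function of
compact support. We therefore fix an arbitrary nonempty locally compact
$\GL_n(\K_\infty)$-stable subspace $\Omega\subset\Omega^n$. Examples are the
set of points over a finite extension of $\K_\infty$ of degree at least $n$,
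and the orbit of any point. For $n=1$ the space $\Omega$ is a point.

We need two elementary facts. First, as $z$ runs over a compact set $C$, the
suitably scaled norms $|z(\cdot)|$ on $\K_\infty^n$ are uniformly equivalent.
Hence
\begin{equation}\label{proper}
\{g\in\GL_n(\K_\infty):\ |\det g|=1,\ gC\cap C\neq\emptyset\}
\quad\text{is compact.}
\end{equation}
Second, the ring of all $g\in M_n(\K_\infty)$ with $z\circ g\in\bC z$ embeds
in $\bC$, so it is a field. Let $E_z$ be its intersection with $M_n(\K)$. This
is again a field, and $E_z^*$ is the stabilizer of $z$ in $\GL_n(\K)$. Its
finite subgroups have order prime to $p$.

Put
\[
\Gamma=\GL_n(\K)/\F_q^*,\qquad X=\Omega\times(M_n(\A_f)/\F_q^*),\qquad
X^\times=\Omega\times(\GL_n(\A_f)/\F_q^*).
\]
The group $\Gamma$ acts by $\gamma(z,m)=(\gamma z,\gamma m)$, and on functions
by $\gamma h=h\circ\gamma^{-1}$. A \emph{lattice} is a finitely generated
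$\bA$-submodule $\Lambda\subset\K^n$ of rank $n$. We write
$\hat\Lambda=\Lambda\otimes_\bA R$ and $\det\Lambda=\wedge^n\Lambda\subset\K$.
For $\Lambda\subset\Lambda'$, the index $[\Lambda':\Lambda]$ is the ideal
$\det\Lambda/\det\Lambda'$. The sets
\[
X_\Lambda=\{(z,m)\in X:\ mR^n\subset\hat\Lambda\}
\]
are open and closed, and every compact subset of $X$ lies in one of them.

Let $Y$ be the quotient by $\Gamma$ of the space of pairs $(\Lambda,\xi)$ with
$\xi=(z,m)\in X_\Lambda$. This is the space of $\K$-rational lattices up to
scaling, or of $n$-pointed Drinfeld modules (\cite{CM}, \S3). The Drinfeld
module is uniformized by $z(\Lambda)$, and the columns of $m$ are $n$ points
of its Tate module $\hat\Lambda$. Commensurability changes $\Lambda$ and keeps
$\xi$. The pair is \emph{invertible} if $mR^n=\hat\Lambda$. Invertible pairs
form the closed subspace
\[
\cM=\Gamma\backslash X^\times\subset Y,
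\]
which is the part of Drinfeld's moduli space $\cM^n(\bC)$ that lies over
$\Omega$. For $n=1$ it is $\A_f^*/\K^*$.

The stabilizer of a lattice is discrete in $\GL_n(\K_\infty)$. So by
\eqref{proper} the action of $\Gamma$ on pairs is proper, with finite
stabilizers of order prime to $p$. The action on $X^\times$ is proper and
free. We say that $\Lambda$ is \emph{rigid at} $\xi$ if $\xi\in X_\Lambda$ and
$(\Lambda,\xi)$ has trivial stabilizer.

\begin{lem}\label{rigid}
Let $\xi=(z,m)\in X$. If $m\ne0$, the stabilizer $\Gamma_\xi$ is trivial. If
$m=0$, there is a lattice rigid at $\xi$, and its multiples by $\K^*$ are
rigid at $\xi$ as well.
\end{lem}

\begin{proof}
If $\gamma\in E_z^*$ and $\gamma m=cm$ with $c\in\F_q^*$, then $\gamma=c$ or
$m=0$, because $E_z$ is a field. Now let $m=0$. An element of $E_z^*$ that
preserves a lattice has finite order, and $E_z$ has finitely many roots of
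unity. Each one outside $\F_q^*$ is a non-scalar matrix, so at any finite
place it fails to preserve some local lattice. Use a different place for each
root of unity, and choose $\Lambda$ with these local components.
\end{proof}

\subsection{Convolution algebra and time evolution}

Let $\cG$ be the space of triples $(\Lambda,\Lambda',\xi)$ with
$\xi\in X_\Lambda\cap X_{\Lambda'}$. Then $\Gamma\backslash\cG$ is the space
of commensurable pairs of $\K$-rational lattices up to simultaneous scaling,
and $Y$ is its diagonal.

\begin{defn}
The algebra $\cA_c$ is $C_c(\Gamma\backslash\cG)$, with product and time
evolution
\begin{align*}
(f_1f_2)(\Lambda,\Lambda',\xi)&=\sum_{\Lambda''}
f_1(\Lambda,\Lambda'',\xi)f_2(\Lambda'',\Lambda',\xi),\\
\sigma_s(f)(\Lambda,\Lambda',\xi)&=
(\det\Lambda)^s(\det\Lambda')^{-s}f(\Lambda,\Lambda',\xi).
\end{align*}
Its completion in the sup norm is the Banach algebra $\cA$. We denote by
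$\KMS_s$ the Banach space of continuous linear forms $\varphi:\cA\to\bC$ with
\begin{equation}\label{kms}
\varphi(f_1\sigma_s(f_2))=\varphi(f_2f_1)\qquad
\text{for all } f_1,f_2\in\cA_c.
\end{equation}
\end{defn}

For $n=1$ this is the system of \cite{CM}, \S4, whose groupoid is also
described in \cite{NR}. The operator norm used there, attached to an
invertible lattice, is the supremum of the matrix entries. It equals the sup
norm because $\K^*m$ is dense in $\A_f$ for an idele $m$. For $n\ge2$ the
definition parallels that of the $\GL_2$-system over $\Q$ (see \cite{LLN}).
We impose \eqref{kms} on $\cA_c$ because $\sigma_s$ is unbounded for
$|x|\ne1$. We do not impose the normalization of \cite{CM}, which is
$\varphi(1)=1$ in the unital case and $\|\varphi\|=1$ otherwise. It can be
read off from our results.

For $h\in C_c(X_\Lambda\cap X_{\Lambda'})$, regard $h$ as a function on the
$(\Lambda,\Lambda')$-component of $\cG$, and let
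$[\Lambda,\Lambda';h]\in\cA_c$ be the sum of its $\Gamma$-translates. Then
\begin{equation}\label{product}
[\Lambda_1,\Lambda_2;h]\,[\Lambda_3,\Lambda_4;h']=
\sum_{\gamma\Lambda_3=\Lambda_2}[\Lambda_1,\gamma\Lambda_4;h\cdot\gamma h'],
\end{equation}
and the sum is finite by properness. Since stabilizers have order prime to
$p$, we can fix a locally constant $\F_p$-valued function $c(\Lambda,\xi)$,
with support proper over $Y$, such that
$\sum_\gamma c(\gamma\Lambda,\gamma\xi)=1$. Every $f\in\cA_c$ is then a finite
sum
\begin{equation}\label{cutoff}
f=\sum_{\Lambda,\Lambda'}
[\Lambda,\Lambda';c(\Lambda,\cdot)f(\Lambda,\Lambda',\cdot)].
\end{equation}
It follows that linear forms $\varphi$ on $\cA_c$ correspond to
$\Gamma$-invariant families of linear forms
$h\mapsto\varphi[\Lambda,\Lambda';h]$, and that $\|\varphi\|$ is the supremum
of their norms.

\begin{defn}
The \emph{Gibbs series} of $f\in\cA$ at an invertible
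$L=(\Lambda,\xi)\in\cM$ is
\[
\Theta_y(f)(L)=\sum_{\Lambda'\supset\Lambda}f(\Lambda',\Lambda',\xi)\,
\chi_y([\Lambda':\Lambda])\ \in\bC[[T]].
\]
\end{defn}

Its constant term is $f(L)$. The functional of \cite{CM}, Theorem 4.10, is the
value of $\Theta_0(f)(L)$ at $T=1/x$, divided by $\zeta_\bA(x,0)$.

\section{KMS functionals and measures}

\subsection{Decomposition over fixed point sets}

Let $X^\gamma$ be the fixed point set of $\gamma\in\Gamma$.

\begin{prop}\label{family}
The formula
\begin{equation}\label{phimu}
\varphi[\Lambda,\Lambda';h]=(\det\Lambda)^s
\sum_{\gamma\Lambda=\Lambda'}\mu_\gamma(h)
\end{equation}
gives a bijection between $\KMS_s$ and the families
$(\mu_\gamma)_{\gamma\in\Gamma}$ of measures on $X$ such that $\mu_\gamma$ is
supported in $X^\gamma$,
\begin{equation}\label{equiv}
\mu_{\delta\gamma\delta^{-1}}(\delta h)=(\det\delta)^{-s}\mu_\gamma(h)
\qquad\text{for all }\delta\in\Gamma,
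\end{equation}
and
\begin{equation}\label{norm}
\sup_{\gamma,\Lambda}\ |x|^{\deg\det\Lambda}\,
\|\mu_\gamma|_{X_\Lambda}\|<\infty .
\end{equation}
This supremum equals $\|\varphi\|$.
\end{prop}

\begin{proof}
Write $w(\Lambda)=(\det\Lambda)^s$. Given such a family, the sum
\eqref{phimu} is finite by properness. By \eqref{equiv} it defines a linear
form, whose norm is at most \eqref{norm}. For $f\in\cA_c$ we find
\begin{align*}
\varphi([\Lambda,\Lambda';h]\,\sigma_s(f))&=\sum_\gamma w(\gamma^{-1}\Lambda')\,
\mu_\gamma\big(h\,f(\Lambda',\gamma\Lambda,\cdot)\big),\\
\varphi(f\,[\Lambda,\Lambda';h])&=\sum_\gamma w(\gamma^{-1}\Lambda')\,
\mu_\gamma\big(h\,f(\gamma^{-1}\Lambda',\Lambda,\cdot)\big).
\end{align*}
The integrands agree on $X^\gamma$, so $\varphi\in\KMS_s$.

Conversely, let $\varphi\in\KMS_s$, and let $\Phi_{\Lambda,\Lambda'}$ be the
measure $h\mapsto w(\Lambda)^{-1}\varphi[\Lambda,\Lambda';h]$. Take
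$\xi\in X_\Lambda\cap X_{\Lambda'}$ and a lattice $\Lambda_0$ rigid at $\xi$.
Any small compact open neighborhood $Z$ of $\xi$ is disjoint from its
nontrivial translates under the stabilizer of $\Lambda_0$. For $h$ supported
in $Z$, formula \eqref{product} gives
$[\Lambda,\Lambda';h]=[\Lambda,\Lambda_0;1_Z][\Lambda_0,\Lambda';h]$.
Exchanging the factors by \eqref{kms}, we get
\[
\Phi_{\Lambda,\Lambda'}(h)=\sum_{\gamma\Lambda=\Lambda'}
\Phi_{\Lambda_0,\gamma\Lambda_0}(h\,1_{\gamma Z}).
\]
For small $Z$ only elements of $\Gamma_\xi$ contribute. For
$\gamma\in\Gamma_\xi$ let $\mu_{\gamma,\xi}$ be the germ at $\xi$ of
$\Phi_{\Lambda_0,\gamma\Lambda_0}$, and for $\gamma\notin\Gamma_\xi$ put
$\mu_{\gamma,\xi}=0$. We have shown that
\begin{equation}\label{germ}
\text{the germ of }\Phi_{\Lambda,\Lambda'}\text{ at }\xi\text{ is }
\sum_{\gamma\Lambda=\Lambda'}\mu_{\gamma,\xi}.
\end{equation}
Taking $\Lambda$ rigid at $\xi$ and $\Lambda'=\gamma\Lambda$ shows that
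$\mu_{\gamma,\xi}$ does not depend on $\Lambda_0$.

Let $\gamma\in\Gamma_\xi$ and $\xi'\in Z\cap\gamma Z$. If $\gamma'$ fixes
$\xi'$ and $\gamma'\Lambda_0=\gamma\Lambda_0$, then $\gamma^{-1}\gamma'$
preserves $\Lambda_0$ and maps $\xi'$ into $Z$, so $\gamma'=\gamma$. By
\eqref{germ}, the germ of $\Phi_{\Lambda_0,\gamma\Lambda_0}$ at $\xi'$ is thus
$\mu_{\gamma,\xi'}$. Hence the germs glue to a measure $\mu_\gamma$ supported
in $X^\gamma$. Now \eqref{germ} is \eqref{phimu}, and \eqref{equiv} follows
from $\Gamma$-invariance. The family is unique, since \eqref{phimu} for rigid
$\Lambda$ determines the germs. Finally, if $\xi\in X_\Lambda$, Lemma
\ref{rigid} allows us to choose $\Lambda_0$ with
$|w(\Lambda_0)|\ge|w(\Lambda)|$. So \eqref{norm} is at most $\|\varphi\|$.
\end{proof}

\begin{cor}\label{hot}
If $|x|<1$, then $\KMS_s=0$.
\end{cor}

\begin{proof}
A compact subset of $X$ lies in $X_\Lambda$ for all large $\Lambda$, and
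$|x|^{\deg\det\Lambda}\to\infty$ as $\Lambda$ grows. Apply \eqref{norm}.
\end{proof}

We call $\varphi$ \emph{diagonal} if $\mu_\gamma=0$ for all $\gamma\ne1$. By
Proposition \ref{family}, $\KMS_s$ is the direct sum, with the maximum norm,
of the diagonal functionals and the functionals with $\mu_1=0$.

\subsection{Complex multiplication}

\begin{defn}\label{defCM}
A \emph{CM pair} is a pair $(z,\gamma)$ with $z\in\Omega$,
$1\ne\gamma\in E_z^*/\F_q^*$ and $[\K(\gamma):\K]=n$. In this case
$E_z=\K(\gamma)$ has a single place above $\infty$, and we let $d_z$ be its
degree over $\F_q$. For $y=0$, let $\CM_s$ be a set of representatives for the
$\Gamma$-orbits of CM pairs with $x^{d_z}=1$. For $y\ne0$, put
$\CM_s=\emptyset$.
\end{defn}

Since $d_z$ divides $nd_\infty$, the set $\CM_s$ is empty unless $y=0$ and
$x^{nd_\infty}=1$. For $(z,\gamma)\in\CM_s$ put
\begin{equation}\label{tau}
\tau_{z,\gamma}[\Lambda,\Lambda';h]=
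\sum_{\substack{\delta\in\Gamma/\Gamma_z\\
\delta\gamma\delta^{-1}\Lambda=\Lambda'}}
x^{\deg\det(\delta^{-1}\Lambda)}\,h(\delta z,0).
\end{equation}

\begin{lem}\label{nohaar}
Let a pro-$p$ group $U$ act continuously, with infinite orbits, on a locally
compact totally disconnected space. Then every $U$-invariant $\bC$-valued
measure is zero.
\end{lem}

\begin{proof}
Let $Z$ be a compact open set. Its stabilizer $U'$ is open in $U$, so it fixes
no point. Cover $Z$ by finitely many compact open subsets, each disjoint from
one of its $U'$-translates. All their $U'$-translates generate a finite
Boolean algebra of subsets of $Z$, and no atom is fixed by $U'$. Every orbit
of atoms therefore has cardinality divisible by $p$, and $Z$ has measure zero.
\end{proof}

\begin{prop}\label{cm}
The map $(c_{z,\gamma})\mapsto\sum c_{z,\gamma}\tau_{z,\gamma}$ is an isometry
of $\ell^\infty(\CM_s)$ onto the space of KMS$_s$ functionals with $\mu_1=0$.
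The sum is finite on each element of $\cA_c$.
\end{prop}

\begin{proof}
Suppose that $\gamma\ne1$ and $\mu_\gamma\ne0$. By Lemma \ref{rigid} we have
$X^\gamma=\Omega^\gamma\times\{0\}$. Scalars $a\in\K^*$ act trivially on this
set, so \eqref{equiv} gives $(a^n)^s=1$. Taking for $a$ a nontrivial $1$-unit
at $\infty$, we get $y=0$.

Since $\gamma$ has a fixed point, $E=\K[\gamma]$ and
$E_\infty=E\otimes_\K\K_\infty$ are fields. Let $k=n/[E:\K]$. The centralizer
of $E$ in $\GL_n(\K)$ is $\GL_k(E)$, which is dense in $\GL_k(E_\infty)$. By
\eqref{equiv} and continuity, $\mu_\gamma$ is invariant under any open pro-$p$
subgroup $U$ of $\GL_k(E_\infty)$. Stabilizers of points of $\Omega$ are
abelian, so for $k>1$ they have infinite index in $U$. Lemma \ref{nohaar} thus
forces $k=1$.

The matrix $\gamma$ is then cyclic and has finitely many eigenlines, so
$\Omega^\gamma$ is finite. Hence the measures $\mu_\gamma$, $\gamma\ne1$,
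amount to a choice of a mass at $(z,0)$ for each CM pair $(z,\gamma)$.
Condition \eqref{equiv} says that moving the pair by $\delta$ multiplies the
mass by $x^{-\deg\det\delta}$. The stabilizer of the pair is $E_z^*/\F_q^*$,
and $\deg\det E_z^*=d_z\Z$. So an orbit can carry nonzero masses exactly when
$x^{d_z}=1$, and it then contributes a multiple of \eqref{tau}. In this case
$|x|=1$, and \eqref{norm} is the supremum of the absolute values of the
masses.
\end{proof}

\section{Functions on matrices over a local field}

In this section $F$ is a non-archimedean local field of residue characteristic
$p$, with uniformizer $\varpi$. We put $G=\GL_n(F)$ and $M_n=M_n(F)$. A
$G$-module is a smooth representation on an $\F_p$-vector space, and $\ind$
denotes compact induction. We call a $G$-module \emph{induced} if it is a
direct sum of modules $\ind_U^G\rho$, with $U$ compact open and $\rho$ smooth.
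For instance $\cS(G)=\ind_U^G\cS(U)$ is induced.

\subsection{Homology functors}

\begin{defn}
A \emph{homology functor} for $G$ is an exact functor $\cC$ from $G$-modules
to chain complexes of $\F_p$-vector spaces in degrees $\ge0$, commuting with
filtered colimits, such that $H_i(M):=H_i(\cC(M))$ vanishes when $i>0$ and $M$
is induced.
\end{defn}

Fix such a functor. For a $G$-space $D$ we abbreviate $H_i(\cS(D))$ to
$H_i(D)$. The group $G$ acts on $M_n$ by left multiplication. The right
translations $(gh)(m)=h(mg)$ commute with this action, so they act smoothly on
$H_i(M_n)$ and $H_i(G)$. All actions on homology below are by right
translation. Let $t_j$ be the diagonal matrix with $\varpi$ in position $j$
and $1$ elsewhere.

\begin{lem}\label{dim}
For every $G$-module $M$ and every $i>n$ we have $H_i(M)=0$.
\end{lem}

\begin{proof}
The extended Bruhat--Tits building of $G$ is contractible of dimension $n$,
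and its cells have compact open stabilizers. Its cellular chain complex,
tensored with $M$, is a resolution of $M$ of length $n$ by induced modules.
\end{proof}

\begin{lem}\label{depth}
Suppose that $H_i(M_n)=0$ for $i>d$, and that $H_d(M_n)$ contains a nonzero
vector fixed by $t_1,\dots,t_n$. Then $d=0$.
\end{lem}

\begin{proof}
The operator $h\mapsto h(\varpi\,\cdot)-h$ on $\cS(F^n)$ is injective, because
supports are compact. Let $Q$ be its cokernel, and put
$W_j=Q^{\otimes j}\otimes\cS(F^n)^{\otimes(n-j)}$. Then $W_0=\cS(M_n)$, and we
have exact sequences
\[
0\to W_{j-1}\xrightarrow{\ t_j-1\ }W_{j-1}\to W_j\to0 .
\]
By induction on $j$, we have $H_i(W_j)=0$ for $i>d+j$, and $H_{d+j}(W_j)$ is
the space of vectors of $H_d(M_n)$ fixed by $t_1,\dots,t_j$. Thus
$H_{d+n}(W_n)\ne0$, and Lemma \ref{dim} gives $d=0$.
\end{proof}

\subsection{Reduction of the rank}

Let $m_1,\dots,m_n$ be the columns of $m\in M_n$, and let $D_r$ be the open
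set where $m_1,\dots,m_r$ are linearly independent. Thus
$G=D_n\subset\dots\subset D_0=M_n$. Fix $r<n$ and consider the subgroups
\[
P=\begin{pmatrix}1_r&*\\0&*\end{pmatrix},\qquad
N=\begin{pmatrix}1_r&*\\0&1_{n-r}\end{pmatrix}=\prod_{j>r}N_j .
\]
Here $N_j\simeq F^r$ acts on the right by adding to $m_j$ a linear combination
of $m_1,\dots,m_r$. The map $D_r\to D_r/N$ is a trivial principal $N$-bundle,
and
\begin{equation}\label{quot}
D_r/N=G\times_PM_{n-r},\qquad G/N=G\times_P\GL_{n-r}(F),
\end{equation}
where $P$ acts through $P/N=\GL_{n-r}(F)$.

\begin{lem}\label{levi}
The formula $\cC^r(M)=\cC(\ind_P^GM)$ defines a homology functor for
$\GL_{n-r}(F)$. Its homology satisfies $H^r_i(M_{n-r})=H_i(D_r/N)$ and
$H^r_i(\GL_{n-r}(F))=H_i(G/N)$.
\end{lem}

\begin{proof}
The functor $\ind_P^G$ is exact and commutes with filtered colimits, since
$G\to G/P$ has a continuous section. Let $M=\ind_U^{\GL_{n-r}(F)}\rho$, and
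exhaust $N$ by $U$-stable compact open subgroups $N^l$. As a $P$-module,
\[
M=\F_p[P]\otimes_{\F_p[N U]}\rho=
\varinjlim_l\ \F_p[P]\otimes_{\F_p[N^lU]}\rho .
\]
So $\ind_P^GM=\varinjlim_l\ind_{N^lU}^G\rho$. Each term is induced, since the
compact group $N^lU$ lies in a compact open subgroup of $G$. The last
assertion follows from \eqref{quot}.
\end{proof}

\begin{lem}\label{invariants}
Let $D$ be $D_r$ or $G$, and suppose that $H_i(D)=0$ for $i>d$. Then
$H_i(D/N)=0$ for $i>d$, and
\[
H_d(D/N)=\varinjlim_U H_d(D)^U .
\]
Here $U$ runs over the compact open subgroups of $N$, and the transition maps
are the traces $\tr_{U'/U}=\sum_{a\in U'/U}a$.
\end{lem}

\begin{proof}
Since $D\simeq(D/U)\times U$, the complex of continuous cochains of $U$,
\[
0\to\cS(D/U)\to\cS(D)\to\cS(D)\otimes\cS(U)\to
\cS(D)\otimes\cS(U^2)\to\cdots,
\]
is exact. Let $B^0=\cS(D/U),B^1,\dots$ be its modules of cocycles. For $i>d$,
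the connecting map $H_{i+1}(B^{k+1})\to H_i(B^k)$ is onto. By Lemma \ref{dim},
$H_i(B^k)=0$ for all $k$ and all $i>d$. It follows that $H_d(D/U)$ is the
kernel of $H_d(D)\to H_d(D)\otimes\cS(U)$, which is $H_d(D)^U$. Finally,
summation over fibers identifies $\cS(D/N)$ with $\varinjlim_U\cS(D/U)$.
\end{proof}

We write $[u]_U\in H_d(D/N)$ for the class of $u\in H_d(D)^U$. For $j>r$ we
have $t_j[u]_U=[t_ju]_{t_jUt_j^{-1}}$. The next lemma is where the
characteristic of the coefficients is used.

\begin{lem}\label{key}
Suppose that $H_i(D_r)=0$ for $i>d$. Let $V\subset H_d(D_r)$ be a nonzero
subspace which is stable under $N$, under $t_{r+1},\dots,t_n$, and under the
permutations of the last $n-r$ columns. Suppose that $V$ meets the image of
$H_d(D_{r+1})$ only in $0$. Then $H_d(D_r/N)$ contains a nonzero vector fixed
by $t_{r+1},\dots,t_n$.
\end{lem}

\begin{proof}
For $j>r$, let $C_j\subset D_r$ be the set where $m_j=0$. The closed set where
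$m_j$ lies in the span of $m_1,\dots,m_r$ is isomorphic to $N_j\times C_j$.
Restriction to it gives a map
\[
\iota_j:V\to\cS(N_j)\otimes H_d(C_j).
\]
For $j=r+1$ the complement of this closed set is $D_{r+1}$, so $\iota_{r+1}$
is injective. By symmetry every $\iota_j$ is injective. The group $N_j$ and
the element $t_j$ act on the first tensor factor only, by translation and
dilation. The groups $N_k$ with $k\ne j$ act on the second factor only.

Let $U=\prod_{j>r}U_j$, with $U_j\subset N_j$ a ball around $0$. Say that
$u\in V$ is \emph{adapted} to $U$ if $\iota_ju=1_{U_j}\otimes u_j$ for every
$j$, with $u_j\in H_d(C_j)$. Such a vector is $U$-invariant. For large $U$,
the vectors $u\in V$ such that each $\iota_ju$ is supported in $U_j$ form a
nonzero smooth representation of the pro-$p$ group $U$ over $\F_p$. It has a
nonzero fixed vector $u$, and this vector is adapted to $U$.

Enlarge one factor $U_j$ to $U_j'$, obtaining a group $U'$. Then
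\begin{equation}\label{trace}
\iota_j(\tr_{U'/U}u)=1_{U'_j}\otimes u_j\ne0,
\end{equation}
and $\tr_{U'/U}u$ is adapted to $U'$. Repeating this, we see that no trace of
$u$ vanishes, so $[u]_U\ne0$. Now take $U_j'=\varpi^{-1}U_j$, so that
$U'=t_jUt_j^{-1}$. Then \eqref{trace} is also equal to $\iota_j(t_ju)$. Hence
$t_ju=\tr_{U'/U}u$, which means that $t_j[u]_U=[u]_U$.
\end{proof}

\subsection{Acyclicity and injectivity}

\begin{thm}\label{acyclic}
For every homology functor, every $r$ and every $i>0$, we have $H_i(D_r)=0$.
In particular $H_i(M_n)=0$ for $i>0$.
\end{thm}

\begin{proof}
We use descending induction on $r$. The module $\cS(D_n)$ is induced. Let
$r<n$, and suppose that $d>0$ is maximal with $H_d(D_r)\ne0$. Since
$H_d(D_{r+1})=0$, Lemma \ref{key} applies to $V=H_d(D_r)$. It gives a nonzero
vector of $H^r_d(M_{n-r})$ fixed by $t_{r+1},\dots,t_n$. By Lemma
\ref{invariants}, $H_i^r(M_{n-r})=0$ for $i>d$. This contradicts Lemma
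\ref{depth} for the functor $\cC^r$.
\end{proof}

\begin{cor}\label{center}
Let $t=t_1\cdots t_n$. If $t-1$ is injective on $H_0(G)$, then it is injective
on $H_0(M_n)$.
\end{cor}

\begin{proof}
On $\cS(G)$ and $\cS(M_n)$ the operator $t$ is the left action of the central
element $\varpi^{-1}$. We use this to define $t$ on every $G$-module. A smooth
$U$-module $\rho$ embeds in a direct sum of copies of $\cS(U)$. So an induced
module $M$ embeds in a direct sum of copies of $\cS(G)$, with induced
quotient. Therefore $H_0(M)$ embeds in a direct sum of copies of $H_0(G)$, and
$t-1$ is injective on it. It follows that the mapping cone of
$t-1:\cC\to\cC$ is again a homology functor. By Theorem \ref{acyclic} its
first homology vanishes on $\cS(M_n)$, which gives the claim.
\end{proof}

\begin{thm}\label{localinj}
Let $\cF$ be an $\F_p[G]$-module with a function
$\ord:\cF\to\Z\cup\{\infty\}$, infinite exactly at $0$, such that
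\[
\ord(u+u')\ge\min(\ord u,\ord u'),\qquad
\ord(gu)=\ord u-b\,\mathrm{val}(\det g)
\]
for some constant $b>0$. If a $G$-equivariant map $H_0(M_n)\to\cF$ has
injective composite with $H_0(G)\to H_0(M_n)$, then it is injective.
\end{thm}

\begin{proof}
We show by descending induction on $r$ that the kernel $V$ of
$H_0(D_r)\to\cF$ is zero. For $r=n$ this is the hypothesis. Let $r<n$ and
suppose that $V\ne0$. By Theorem \ref{acyclic} and the induction hypothesis,
Lemma \ref{key} applies with $d=0$. So $t=t_{r+1}\cdots t_n$ fixes a nonzero
vector of $H^r_0(M_{n-r})$. By Corollary \ref{center} for $\cC^r$, it also
fixes a nonzero vector $[u]_U$ of $H_0(G/N)$. Replace $U$ by a large ball in
$N$ and $u$ by its trace. The equality $t[u]_U=[u]_U$ then becomes
\[
tu=\tr_{tUt^{-1}/U}\,u\quad\text{in }H_0(G)\subset\cF,\qquad u\ne0 .
\]
The left side has order less than $\ord u$. The right side has order at least
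$\ord u$, since the elements of $N$ have determinant $1$. This is a
contradiction.
\end{proof}

\section{Gibbs series and the partition operator}

\subsection{Convergence on the closed half plane}\label{conv}

Let $\Gamma$ act on $X\times\Z$ by
$\gamma(\xi,j)=(\gamma\xi,j-\deg\det\gamma)$. We write functions on this space
as $h=\sum_jh_jT^j$. Consider the open $\Gamma$-stable subset
\[
X^+=\bigcup_\Lambda\ X_\Lambda\times\{j:\ j\ge-\deg\det\Lambda\}.
\]
The space $C_0(X^+)$ is stable under multiplication by $T$. A non-invertible
$m$ has its columns in $\hat\Lambda$ for lattices with $\deg\det\Lambda$
arbitrarily large, by Nakayama's lemma. So $X^+$ contains all points with
non-invertible $m$. It meets $X^\times\times\Z$ in the set $\varepsilon\ge0$,
where $\varepsilon$ is the $\Gamma$-invariant function
\[
\varepsilon(z,m,j)=j+\deg\det m .
\]
A lattice has finitely many sublattices of bounded index. Hence, for each $d$,
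\begin{equation}\label{closed}
\{m\in\GL_n(\A_f):\ \deg\det m\le d\}\to M_n(\A_f)
\quad\text{is a closed embedding.}
\end{equation}

Let $\cR_y\subset C_0(X^+)$ be the closed span of the functions
$\langle\det\gamma\rangle^y\,\gamma h-h$. Define $\kappa_y:\cA\to C_0(X^+)$ by
\[
\kappa_y(f)=\sum_\Lambda\chi_y(\det\Lambda)^{-1}\,
c(\Lambda,\cdot)\,f(\Lambda,\Lambda,\cdot).
\]
Then $\|\kappa_y\|\le1$ and $\|\kappa_y-\kappa_0\|\le\eta$. For
$h\in C_c(X^+)$ and $(z,m)\in X^\times$, define the summation map
\[
\Sigma_y(h)(z,m)=\sum_j\sum_{\gamma\in\Gamma}
T^j\chi_y(\det\gamma m)\,h_j(\gamma z,\gamma m).
\]
Only nonnegative powers of $T$ occur. The coefficients of $\Sigma_0(h)$ are
the sums of $h$ over the $\Gamma$-orbits in $X^\times\times\Z$. We put
$\cB=C_0(\cM)\langle T\rangle$.

\begin{prop}\label{converge}
The map $\Sigma_y$ extends to a $T$-linear map $C_0(X^+)\to\cB$ of norm at
most $1$. It vanishes on $\cR_y$ and satisfies $\Theta_y=\Sigma_y\kappa_y$. In
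particular all Gibbs series converge at $T=1/x$ for $|x|\ge1$. Moreover
$\Sigma_0$ maps $\cS(X^+)$ into $\cS(\cM)[T]$.
\end{prop}

\begin{proof}
For $h\in C_c(X)$ put
\[
b_d(z,m)=\sum_{\gamma:\ \deg\det\gamma m=d}
\langle\det\gamma m\rangle^{-y}\,h(\gamma z,\gamma m).
\]
By \eqref{closed}, this is a function in $C_c(\cM)$, of norm at most $\|h\|$.
We claim that $\|b_d\|\to0$ as $d\to\infty$. As in Goss's continuation of
$\zeta_\bA$ (\cite{Goss}, Chapter 8), the reason is cancellation over additive
subgroups.

If $b_d$ does not vanish at a point of $\cM$, we can represent that point by
$(z,m)\in\supp h$ with $\deg\det m=d$. For
$(g,m')\in M_n(\K_\infty)\times M_n(\A_f)$, let
$F_z(g,m')=\langle\det g\rangle^{-y}h(gz,m')$ if $|\det g|=1$, and let
$F_z(g,m')=0$ otherwise. Then
\[
|b_d(z,m)|=\Big|\sum_{\gamma\in M_n(\K)}F_z(\gamma,\gamma m)\Big|.
\]
Here $z$ lies in a fixed compact set. By \eqref{proper}, $F_z(g,m')$ is
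continuous and compactly supported as a function of all three variables. Given
$\alpha>0$, there is thus a compact open additive subgroup
$O_\infty\times O_f$ whose translations change each $F_z$ by at most $\alpha$.
The real Haar volume of $O_\infty\times O_fm^{-1}$ is a constant times
$q^{nd}$. For $d$ larger than a bound independent of $(z,m)$, this exceeds the
covolume of $M_n(\K)$, so the group contains some $u\ne0$ in $M_n(\K)$. Each
coset of $\F_pu$ has $p$ elements, and so contributes at most $\alpha$ to the
sum. This proves the claim.

If $y=0$ and $h$ is $\F_p$-valued, then so is $b_d$, and $b_d=0$ for large
$d$. The vanishing on $\cR_y$ is a change of variable in the sum. Finally, the
definitions give
\begin{equation}\label{thetasigma}
\Theta_y[\Lambda,\Lambda;h]=\Sigma_y\big(\chi_y(\det\Lambda)^{-1}h\big),
\end{equation}
and $\Theta_y[\Lambda,\Lambda';h]=0$ for $\Lambda\ne\Lambda'$. With
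\eqref{cutoff} this yields $\Theta_y=\Sigma_y\kappa_y$.
\end{proof}

\subsection{Injectivity of the summation map}

Let $\cU$ be the $\F_p[T]$-module of $\Gamma$-coinvariants of $\cS(X^+)$.

\begin{thm}\label{inject}
The map $\Sigma_0:\cU\to\cS(\cM)[T]$ is injective.
\end{thm}

\begin{proof}
The complement of $X^+$ in $X\times\Z$ is the set $\varepsilon<0$. By
\eqref{closed} it is a free and proper $\Gamma$-space, so $\cS$ of it is a
free $\F_p[\Gamma]$-module. Hence $\cU$ embeds in the coinvariants of
$\cS(X\times\Z)$. Put $\tilde\Omega=\Omega\times\Z$ and
$\tilde\Gamma=\GL_n(\K)$. Since $q-1$ is invertible in $\F_p$, it suffices to
prove the following statement. If $h\in\cS(\tilde\Omega\times M_n(\A_f))$ sums
to zero over every $\tilde\Gamma$-orbit in $\tilde\Omega\times\GL_n(\A_f)$,
then $h$ vanishes in the $\tilde\Gamma$-coinvariants.

Choose a nonempty finite set $S$ of finite places such that
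$h=h_S\otimes1_{M_n(R^S)}$, where the superscript means that the places in $S$
are omitted. Let $\mathcal L=\GL_n(\A_f^S)/\GL_n(R^S)$, viewed as the discrete
set of $R^S$-lattices.

\emph{Step 1.} For each $v\in S$, let $W_v$ be either $\cS(M_n(\K_v))$ or an
induced $\GL_n(\K_v)$-module. We claim that
\begin{equation}\label{globalvan}
H_i\Big(\tilde\Gamma,\ \cS(\tilde\Omega\times\mathcal L)\otimes
\bigotimes_{v\in S}W_v\Big)=0\qquad\text{for } i>0 .
\end{equation}
Suppose first that all $W_v$ are induced. Shapiro's lemma reduces the claim to
groups $H_i(\Gamma_1,\cS(\tilde\Omega)\otimes\rho)$, where $\Gamma_1$ is the
intersection of $\tilde\Gamma$ with a compact open subgroup of $\GL_n(\A_f)$.
The group $\Gamma_1$ acts properly on $\tilde\Omega$, with stabilizers of
order prime to $p$. So $\cS(\tilde\Omega)$ is projective over
$\F_p[\Gamma_1]$, and these groups vanish. Now argue by induction on the
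number of places with $W_v=\cS(M_n(\K_v))$. Fix one such place, and regard the
bar complex of \eqref{globalvan} as a functor of $W_v$. By induction it is a
homology functor, so Theorem \ref{acyclic} gives the claim.

\emph{Step 2.} For $S'\subset S$ put
\[
\tilde X_{S'}=\tilde\Omega\times\mathcal L\times\prod_{v\in S'}M_n(\K_v)\times
\prod_{v\in S\setminus S'}\GL_n(\K_v).
\]
The function $\varepsilon$ makes sense on $\tilde X_\emptyset$. Let $\cF$ be
the space of $\F_p$-valued functions on $\tilde X_\emptyset$ on whose support
$\varepsilon$ is bounded below, and let $\ord$ be the minimum of $\varepsilon$
on the support. On a compact subset of $\tilde X_{S'}$, the function
$\varepsilon$ is bounded below and has compact level sets. So summation over
orbits defines a map
\[
\Sigma:\ H_0(\tilde\Gamma,\cS(\tilde X_{S'}))\to\cF .
\]
We claim that it is injective. For $S'=\emptyset$ this holds because the
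action is free and proper. For $v\in S'$, use the homology functor at $v$
provided by Step 1. The map $\Sigma$ commutes with right translation by
$\GL_n(\K_v)$, and $\cF$ satisfies the hypotheses of Theorem \ref{localinj}
with $b=\deg v$. That theorem deduces the claim for $S'$ from the claim for
$S'\setminus\{v\}$.

\emph{Step 3.} Let
$\beta:\cS(\tilde X_S)\to\cS(\tilde\Omega\times M_n(\A_f))$ replace the
characteristic function of $\ell\in\mathcal L$ by that of the set of matrices
with columns in $\ell$. This map is $\tilde\Gamma$-equivariant, and
$h=\beta(h')$ for some $h'$. For $\omega\in\tilde\Omega$ and
$m\in\GL_n(\A_f)$, the sum of $h$ over the orbit of $(\omega,m)$ is the finite
sum
\[
\sum_{\ell\supset\ell_0}(\Sigma h')(\omega,\ell,m_S),\qquad
\ell_0=m^S(R^S)^n .
\]
The function $\varepsilon$ strictly decreases when $\ell$ grows. If
$\Sigma h'\ne0$, take $(\omega,\ell_0,m_S)$ in its support with $\varepsilon$
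minimal. The sum then has exactly one nonzero term, contrary to the hypothesis
on $h$. So $\Sigma h'=0$. By Step 2, $h'$ vanishes in the coinvariants, and
therefore so does $h$.
\end{proof}

\subsection{The partition operator}

We extend $\Theta_y$ and $\kappa_y$ to $C_0(Y)\langle T\rangle$ by
$T$-linearity.

\begin{defn}\label{section}
A \emph{section} is an $\F_p[T]$-linear map
$\lambda:\cS(\cM)[T]\to\cS(Y)[T]$ such that $\Theta_0\lambda$ is the identity
modulo $T$ and has image $\Theta_0(\cS(Y)[T])$. The corresponding
\emph{partition operator} is $\bZ_y=\Theta_y\lambda:\cB\to\cB$.
\end{defn}

\begin{thm}\label{partition}
Sections exist. For any section and any $y\in\Z_p$, the operator $\bZ_y$ is a
$T$-linear isometric embedding, congruent to the identity modulo $T$, and it
has the same image as $\Sigma_y$. The map $\bZ_y^{-1}\Sigma_y$ induces a
$T$-linear isometric isomorphism
\[
C_0(X^+)/\cR_y\ \xrightarrow{\ \sim\ }\ \cB .
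\]
\end{thm}

\begin{proof}
The module $\cS(X^+)$ is generated by the functions $T^{-\deg\det\Lambda}h$
with $h\in\cS(X_\Lambda)$. So \eqref{thetasigma} and Theorem \ref{inject} show
that $\Sigma_0$ identifies $\cU$ with $\Theta_0(\cS(Y)[T])$. This is a
submodule of a free module over the principal ideal domain $\F_p[T]$, so $\cU$
is free. Restriction to the set $\varepsilon=0$ identifies
$\cS(X^+)/T\cS(X^+)$ with $\cS(X^\times)$. Hence the constant term of
$\Sigma_0$ identifies $\cU/T\cU$ with $\cS(\cM)$. Choose $f_i\in\cS(Y)[T]$
such that the $\Theta_0(f_i)$ form a basis of $\Sigma_0(\cU)$. Their constant
terms $b_i$ form a basis of $\cS(\cM)$, and $\lambda(b_i)=f_i$ defines a
section.

Let $\lambda$ be any section. The constant term of $\Theta_y$ does not depend
on $y$, so $\bZ_y\equiv1$ modulo $T$. In particular $\bZ_0$ is injective on
$\cS(\cM)[T]$, and hence isometric on $\cB$. So is $\bZ_y$, because
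$\|\bZ_y-\bZ_0\|\le\eta$.

By Theorem \ref{inject} and the definition of a section, every $h\in\cS(X^+)$
has the form $\kappa_0\lambda(b)+\sum_i(\gamma_ih_i-h_i)$, with
$b\in\cS(\cM)[T]$ and $h_i\in\cS(X^+)$. Then
\[
\Big\|h-\kappa_y\lambda(b)-
\sum_i\big(\langle\det\gamma_i\rangle^y\gamma_ih_i-h_i\big)\Big\|\le\eta .
\]
Approximating by step functions, we see that every $h\in C_0(X^+)$ is congruent
modulo $\cR_y$ to some $\kappa_y\lambda(b)+h'$, with $\|b\|\le\|h\|$ and
$\|h'\|\le\eta\|h\|$. By iteration we may take $h'=0$. Applying $\Sigma_y$
gives $\Sigma_y(h)=\bZ_y(b)$. Thus $\bZ_y^{-1}\Sigma_y$ is defined, and it is
inverse to the map $\cB\to C_0(X^+)/\cR_y$ induced by $\kappa_y\lambda$. Both
maps have norm at most $1$.
\end{proof}

By \eqref{thetasigma}, the image of $\bZ_y$ is the closed submodule of $\cB$
generated by all Gibbs series. In this sense $\bZ_y$ is their greatest common
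divisor. A change of section multiplies it on the right by an isometric
automorphism of $\cB$.

\section{The classification of KMS functionals}

\subsection{Arbitrary rank}

Fix a section. For $|x|\ge1$ and $\nu\in\Meas(\cM)$, define linear forms on
$\cA$ by
\begin{equation}\label{functionals}
\psi_{s,\nu}(f)=\int_\cM\Theta_y(f)\big|_{T=1/x}\,d\nu,\qquad
\varphi_{s,\nu}(f)=\int_\cM\big(\bZ_y^{-1}\Theta_y(f)\big)\big|_{T=1/x}\,d\nu .
\end{equation}
In the second formula the division is carried out before the evaluation. Let
$\bZ(s)$ be the operator on $C_0(\cM)$ obtained from $\bZ_y$ by setting
$T=1/x$.

\begin{thm}\label{main}
Let $n\ge1$ and $s=(x,y)\in S_\infty$.
\begin{enumerate}
\item If $|x|<1$, there is no nonzero KMS$_s$ functional.
\item If $|x|\ge1$, the KMS$_s$ functionals are exactly the functionals
\[
\varphi=\varphi_{s,\nu}+\sum_{(z,\gamma)\in\CM_s}c_{z,\gamma}\,\tau_{z,\gamma},
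\qquad \nu\in\Meas(\cM),\quad (c_{z,\gamma})\in\ell^\infty(\CM_s).
\]
The measure and the coefficients are unique, and
$\|\varphi\|=\max(\|\nu\|,\sup|c_{z,\gamma}|)$. The sum is absent unless $y=0$
and $x^{nd_\infty}=1$.
\item If $|x|\ge1$, then $\psi_{s,\nu}=\varphi_{s,\nu\circ\bZ(s)}$ is a
KMS$_s$ functional. If $|x|>1$, the map $\nu\mapsto\psi_{s,\nu}$ is an
isometric isomorphism of $\Meas(\cM)$ onto $\KMS_s$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Corollary \ref{hot}. For (2), by Proposition \ref{cm} it remains
to describe the diagonal functionals. They correspond to the measures
$\mu=\mu_1$ on $X$ that satisfy \eqref{equiv} and \eqref{norm}. Put
$\tilde\mu(hT^j)=x^{-j}\mu(h)$. Since $|x|\ge1$, the norm of $\tilde\mu$ on
$X^+$ is the supremum \eqref{norm}. Condition \eqref{equiv} says that
$\tilde\mu$ vanishes on $\cR_y$. By \eqref{cutoff} and \eqref{phimu}, the
functional attached to $\mu$ is $\tilde\mu\circ\kappa_y$.

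Conversely, a continuous linear form $\tilde\mu$ on $C_0(X^+)$ that vanishes
on the multiples of $T-1/x$ arises from the measure
$\mu(h)=x^j\tilde\mu(hT^j)$, where $j$ is large. So the diagonal functionals
correspond isometrically to the continuous linear forms on $C_0(X^+)/\cR_y$
that vanish on the multiples of $T-1/x$. Evaluation at $T=1/x$ identifies
$\cB/(T-1/x)\cB$ isometrically with $C_0(\cM)$. By Theorem \ref{partition},
these linear forms are therefore
\[
\tilde\mu(h)=\int_\cM\big(\bZ_y^{-1}\Sigma_y(h)\big)\big|_{T=1/x}\,d\nu,
\qquad \nu\in\Meas(\cM),
\]
with $\|\tilde\mu\|=\|\nu\|$. Since $\Sigma_y\kappa_y=\Theta_y$, we get
$\tilde\mu\circ\kappa_y=\varphi_{s,\nu}$.

The formula in (3) follows from the $T$-linearity of $\bZ_y$. If $|x|>1$, then
$\CM_s$ is empty and $\|\bZ(s)-1\|\le|x|^{-1}<1$. So $\bZ(s)$ is an isometric
automorphism, and the last assertion follows from (2).
\end{proof}

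In particular every point of $\cM$ defines a KMS$_s$ functional of norm one on
the whole closed half plane $|x|\ge1$, and this range cannot be enlarged. For
fixed $y$, $\nu$ and $f$, the value $\varphi_{s,\nu}(f)$ is a power series in
$1/x$ that converges on $|x|\ge1$, with zero temperature limit
$\int_\cM f\,d\nu$. Thus every diagonal KMS functional on the critical circle
is the analytic continuation of a family of Gibbs functionals of lower
temperature.

\subsection{Rank one}

Let $n=1$. The set $\CM_s$ is $(\K^*/\F_q^*)\setminus\{1\}$ if $y=0$ and
$x^{d_\infty}=1$, and it is empty otherwise. Choose ideles $g_i$ that
represent the ideal classes of $\bA$. Then $Y=\coprod_ig_iR/\F_q^*$ and
$\cM=\coprod_ig_iR^*/\F_q^*$. Let $\varrho:R\to R^*$ replace each non-unit
component by $1$. For a function $b$ on $\cM$ and $a\in R$, put
\begin{equation}\label{explicit}
(\lambda b)(g_ia)=\frac1{q-1}\sum_{u\in\F_q^*}b\big(g_i\varrho(ua)\big).
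\end{equation}
For a nonzero ideal $I\subset\bA$, let $\cM_I$ be the quotient of
$\cM=\A_f^*/\K^*$ by the kernel of $R^*\to(\bA/I)^*$. Let $\bA_I$ be the
integral closure of $\bA$ in the corresponding ray class field.

\begin{thm}\label{rankone}
Formula \eqref{explicit} defines a section. For this section and $|x|\ge1$,
the following hold.
\begin{enumerate}
\item We have $\varphi_{s,\nu}(\lambda b)=\int b\,d\nu$ for all
$b\in C_0(\cM)$. A functional $\varphi$ as in Theorem \ref{main}(2) satisfies
$\varphi(1)=\nu(\cM)$.
\item The operator $\bZ(s)$ preserves the space of functions on $\cM_I$. Its
determinant on this space is the Goss zeta function
$\sum_{\mathfrak B\subset\bA_I}N_{\bA_I/\bA}(\mathfrak B)^{-s}$.
\item If $|x|=1$, there are diagonal KMS$_s$ functionals that are not of the
form $\psi_{s,\nu}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first work with locally constant functions with values in any field $k$ in
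which $q-1\ne0$. We form their Gibbs series $\Theta$ with respect to any
multiplicative function $\chi$ on ideals such that $\chi(J)\in kT^{\deg J}$.
For a finite set $S$ of finite places, let $V_S$ be the space of functions on
$\cM$ that are invariant under $\bA_v^*$ for all $v\notin S$. For $b\in V_S$
define a function $b^S$ on $Y$ as follows. If $\hat\Lambda$ has a generator
$m'$ that agrees with $m$ at the places in $S$, then $b^S(\Lambda,m)=b(m')$.
Otherwise $b^S(\Lambda,m)=0$. We have
\begin{equation}\label{thetaS}
\Theta(b^S)(m)=\sum_{J\text{ prime to }S}\chi(J)\,b(mJ^{-1}),
\end{equation}
where $J$ is represented by an idele equal to $1$ at the places in $S$. Let
$Z_S\subset V_S[[T]]$ be the $k[T]$-span of these series.

Say that a function on $\hat\Lambda$ has \emph{type} $S$ if, for some
$\Lambda'\subset\Lambda$, it is supported on the elements of $\hat\Lambda'$
that generate $\hat\Lambda'$ at the places in $S$, and it depends on
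$\hat\Lambda'$ only on the components in $S$. Its $\F_q^*$-average defines a
function on $Y$. The Gibbs series of this function is
$\chi([\Lambda:\Lambda'])\Theta(b^S)$ for some $b\in V_S$, so it lies in
$Z_S$. Every locally constant function on $\hat\Lambda$ is a finite sum of
functions of various types. Hence $\sum_SZ_S$ contains all Gibbs series.

For $b\in V_S$, split the function $a\mapsto b(g_i\varrho(a))$ according to
the set $S'\subset S$ of places where $a$ is a unit. The piece indexed by $S'$
has type $S'$, and the piece indexed by $S$ gives $b^S$. Therefore
\begin{equation}\label{triang}
\Theta(\lambda b)\equiv\Theta(b^S)\mod\sum_{S'\subsetneq S}Z_{S'} .
\end{equation}
By induction on $S$, the image of $\Theta\lambda$ contains every $Z_S$.
Moreover $\lambda b$ restricts to $b$ on $\cM$. Taking $k=\F_p$ and
$\chi=\chi_0$, we conclude that $\lambda$ is a section.

Part (1) follows from \eqref{functionals}, since $\lambda1=1$ and
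$\tau_{z,\gamma}(1)=0$.

For (2), note that $\varrho$ is compatible with reduction modulo $I$, so
$\Theta\lambda$ preserves functions on $\cM_I$. Take $k=\C(X_v:v\ne\infty)$
and $\chi(v)=X_vT^{\deg v}$. For a complex character $\omega$ of $\cM_I$ that
is ramified exactly at $S$, put
$L(\omega)=\prod_{v\notin S}(1-\omega(v)\chi(v))^{-1}$. By \eqref{thetaS} we
have $\Theta(\omega^S)=L(\omega^{-1})\,\omega$. By \eqref{triang}, the matrix
of $\Theta\lambda$ in the basis of characters is triangular, with these
$L$-series on the diagonal. So its characteristic polynomial is
$\prod_\omega(t-L(\omega))$. In the basis of characteristic functions of
points, the matrix has entries in $\Z[\frac1{q-1}][X_v][[T]]$. We may
therefore specialize this identity by $X_v\mapsto\langle v\rangle^{-y}$ and by
a homomorphism from the algebraic integers to $\bC$. The specialized
$L$-series are Gibbs series, so they converge at $T=1/x$. Their product is the
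zeta function of $\bA_I$, by the usual factorization of its Euler factors.

For (3), let $S$ be any finite set of finite places. There is a character
$\omega$ of $\cM$ of $p$-power order that is ramified exactly at $S$. To get
one, choose such a character of the open subgroup $R^*/\F_q^*$, extend it to
$\cM$, and take the $p$-part. The values of $\omega$ specialize to $1$, so
$\bZ(s)$ has the eigenvalue
\[
\zeta_\bA(s)\prod_{v\in S}(1-v^{-s}).
\]
The residue field of $\bC$ is algebraic over $\F_p$, so $|x^e-1|<1$ for some
$e\ge1$. Infinitely many places $v$ have degree divisible by $e$, and they
satisfy $|1-v^{-s}|\le\max(\eta,|x^e-1|)<1$. So $\bZ(s)$ has eigenvalues of
arbitrarily small absolute value.

Suppose that $\nu\mapsto\nu\circ\bZ(s)$ were onto. By the open mapping theorem
there would be a constant $C$ such that every point mass has a preimage of
norm at most $C$. Then $\|b\|\le C\|\bZ(s)b\|$ for all $b$, which is
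impossible. The assertion now follows from Theorem \ref{main}.
\end{proof}

\section{Questions and directions}

Theorem \ref{main} holds in every rank, but Theorem \ref{rankone} is proved
only in rank one. For $n\ge2$ our section comes from the choice of a basis of
a free module, and we know no closed formula like \eqref{explicit}. We have
also not decided, for $n\ge2$, at which points of the critical circle the
operator $\bZ(s)$ fails to be invertible. The case $n=1$ suggests that the
answer involves the zeros modulo $p$ of the standard $L$-functions of
automorphic forms on $\GL_n$.

Section 4 uses only that the residue characteristic of $F$ equals the
characteristic of the coefficients. It therefore applies to finite extensions
of $\Q_p$. One may ask whether it leads to a similar classification for
$p$-adic systems of higher rank over number fields, where the places prime to
$p$ would need a separate argument.

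\end{document}
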